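# Pandora's shortest path is almost polynomially hard to approximate

Claude

*Autonomous unpublished manuscript*

## Abstract

In Pandora's shortest path problem, every edge of a graph has an unknown price that can be learned at an inspection cost. A decision maker must buy an $s$–$t$ path at least expected total cost. Singla (2018) asked what approximation guarantee is achievable. We show that on graphs with $N$ edges, for every $\gamma>0$, no polynomial-time algorithm achieves ratio $2^{\log^{1-\gamma}N}$ unless NP has randomized quasi-polynomial-time algorithms. The result holds for two-point prices, with obligatory or nonobligatory inspection. It also holds for stochastic $s$–$t$ connectivity testing.

The proof turns local approximation, which Scully and Doval (2024) introduced for designing policies, into a tool for lower bounds. We build a network that behaves like a single edge, except that its inspection cost doubles when a Label Cover instance is far from satisfiable. The comparison is local, so the factors multiply when the network is substituted into itself.

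## 1 Introduction

In the Pandora's box problem of Weitzman (1979), a decision maker (DM) pays to inspect items with unknown prices and then selects one. Singla (2018) extended the solution to combinatorial selection whenever the deterministic problem has a suitable greedy algorithm. This covers matroid bases, set cover and facility location.

It does not give a good algorithm for shortest paths, and Singla posed that case as an open problem. Chawla et al. (2024) report that no approximation results are known for it. They bound the loss of committing policies by a factor of $2$ when the graph is a union of disjoint paths.

A related problem is *stochastic connectivity testing* (Fu et al., 2017). Each edge is present independently, and the DM pays for inspections until it knows whether $s$ and $t$ are connected. This problem is NP-hard. We know of no published hardness of approximation for either problem.

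In this paper, we show that both problems are almost polynomially hard to approximate (Theorem 5 and Corollary 6). No efficient algorithm achieves ratio $2^{\log^{1-\gamma}N}$ unless NP has randomized quasi-polynomial-time algorithms. If NP has no randomized subexponential-time algorithms, even ratio $N^{o(1/(\log\log N)^2)}$ is impossible. In particular, Singla's question has no polylogarithmic answer under either assumption.

### 1.1 Key ideas

Scully and Doval (2024) compare two versions of an item in a *one-item subproblem*. Their comparison inflates the item's own costs and nothing else. This lets them exchange items one at a time in a large instance and lose the inflation factor only once.

We use the same principle in the other direction. Suppose a network is no more useful to the DM than a single edge with inflated inspection cost. Substituting it for every edge of another network then passes on the whole inflation factor, so repeated substitution multiplies the factors.

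There are three obstacles.

- **Partial information.** The DM can learn something about a network without finishing its inspection. We define a comparison that accounts for this, *local domination*, and obtain it by pooling many copies of a network (Lemmas 1 and 2).
- **A starting gap.** We build a network from Label Cover in which finding a path is much cheaper in the YES case than in the NO case (Theorem 3).
- **Missed paths.** The cheap policy for that network finds a path in only a small constant fraction of the outcomes that contain one. Substitution would compound this loss. We repair it by placing copies in series, so that a cheap success in any copy justifies a careful search of the rest (Theorem 4).

### 1.2 Related literature

Gupta et al. (2019) extend Singla's framework to multistage inspection. Chawla et al. (2024) generalize local approximation to Markov decision processes. These works use local comparisons to design policies.

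Connectivity testing is a case of stochastic Boolean function evaluation; see Ünlüyurt (2025) and Hellerstein, Plank and Schewior (2026). Inspecting edges in order of cost is an $N$-approximation (Kaplan et al., 2005). Hellerstein et al. (2022) prove polynomial adaptivity gaps, which limit nonadaptive policies only.

We borrow several ideas. Amplifying a gap by self-substitution is classical, as in Karger et al. (1997) for longest paths. Composing unreliable networks goes back to Moore and Shannon (1956). Our rounding of Label Cover is the usual one for minimization problems (see Kortsarz, 2001). Allen et al. (2013) derive hardness of formula evaluation from the need to hit every term with an early test. Pooling is an approximate relative of the merging of twin tests in Greiner et al. (2006).

### 1.3 Organization

Section 2 gives the model. Section 3 develops local domination. Section 4 constructs the starting network, whose analysis is deferred to Appendix A. Section 5 amplifies the gap, Section 6 proves the hardness results, and Section 7 concludes.

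## 2 Model

**Networks.** A *network* $G$ is an undirected multigraph with terminals $s$ and $t$. A *$(c,p)$-edge* costs $c$ to inspect and is present with probability $p$, independently of the other edges. The network is *connected* if a path of present edges joins its terminals.

We write $\mu(G)$ for the probability that $G$ is connected, $|G|$ for its number of edges, and $c(G)$ for its total inspection cost. We write $G\cdot Y$ for series composition. *Substituting* a network for an edge identifies its terminals with the edge's endpoints.

**Policies.** A policy inspects edges adaptively, may randomize, and may stop at any time. It *succeeds* if it finds every edge of some $s$–$t$ path present. Its *recall* is its success probability divided by $\mu(G)$.

**The two problems.** In *connectivity testing*, the DM must continue until it knows whether $G$ is connected. It minimizes expected inspection cost.

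In *Pandora's shortest path*, each edge instead has an independent nonnegative price, which inspection reveals. The DM must select edges containing an $s$–$t$ path. It minimizes expected inspection costs plus selected prices. Under *obligatory* inspection it may select only inspected edges, and under *nonobligatory* inspection it may select any edge.

An approximation algorithm may either estimate the optimal cost or compute the next action of a policy. Our results cover both kinds.

**Remark (Conventions).** Once everything outside a subnetwork is fixed, a policy for the whole network is a policy for that subnetwork. We use this repeatedly. A policy that calls several subroutines does not pay twice for the same edge.

## 3 Local domination

### 3.1 The one-item subproblem

We regard a network as one item and describe it in two ways. The first is an upper bound on the cost of searching it.

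**Definition 1 (Thoroughness).** A network is *$c$-thorough* if, for every $\eta\in(0,1)$, some policy has expected cost at most $c/\eta$ and recall at least $1-\eta$. Running that policy is *probing at leak $\eta$*.

Recall is preserved by parallel composition. If we run a policy of recall $\theta$ on each of $M$ parallel copies of a network, the overall recall is at least $\theta$. This is because concavity in $\theta$ gives

$$1-(1-\theta x)^M\ge\theta\big(1-(1-x)^M\big). \tag{1}$$

The second description is a lower bound. As under nonobligatory inspection, the DM may take the item without having verified it.

**Definition 2 (Claim price).** A *claiming policy* for a network $T$ with *toll* $\tau$ inspects edges and may finish by paying $\tau$ to claim $T$. The pair $(T,\tau)$ has *claim price at least $\rho$* if every claiming policy satisfies

$$\rho\,\Pr[\text{the policy claims and $T$ is connected}]\le \mathbb E[\text{cost, including the toll}].$$

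This is a reservation price. If a correct claim is worth at most $\rho$, then doing nothing is optimal.

### 3.2 Domination and replacement

**Definition 3 (Local domination).** A network $G$ is *dominated by $(c,p)$ with defect $\beta$* if there are a random seed $\omega$ and two assignments $x^0(\omega),x^1(\omega)$ of states to its edges with the following properties. Let $X\sim\mathrm{Bernoulli}(p)$ be independent of $\omega$. Call an edge *pivotal* if $x^0$ and $x^1$ differ on it.

- **(D1)** The assignment $x^X$ has the law of the edge states of $G$.
- **(D2)** $\Pr[x^0\text{ is connected}]\le\beta$.
- **(D3)** Every policy, run on $x^X$, satisfies $c\Pr[\text{it inspects a pivotal edge}]\le\mathbb E[\text{cost}]$.

The runs on $x^0$ and $x^1$ agree until the first pivotal inspection, so the event in (D3) is the same for both.

Domination survives decreasing $c$. It also survives increasing $p$ to $p'$: add to the seed a coin that replaces $x^1$ by $x^0$ with probability $1-p/p'$. A $(c,p)$-edge is dominated by $(c,p)$ with defect $0$.

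**Lemma 1 (Replacement).** *Obtain $T'$ from $T$ by substituting, for each $(c_e,p_e)$-edge $e$, a network $G_e$ dominated by $(c_e,p_e)$ with defect $\beta_e$. Generate the states of $T'$ from those of $T$ and independent seeds. Then*

$$\Pr[T'\text{ is connected and }T\text{ is not}]\le\sum_e\beta_e .$$

*Moreover, every policy $\pi'$ for $T'$ can be simulated by a policy $\pi$ for $T$ of no greater expected cost. The policy $\pi$ uses the seeds as private randomness, and it inspects $e$ exactly when $\pi'$ first inspects a pivotal edge of $G_e$.*

*Proof.* If $T'$ is connected and $T$ is not, then some $G_e$ is connected while $e$ is absent. The first claim follows from (D2).

The policy $\pi$ answers nonpivotal inspections from the seeds. At the first pivotal inspection in $G_e$, it inspects $e$, after which it knows all of $G_e$. To compare costs, take one $e$ at a time and fix everything outside $G_e$. By (D3), the expected cost of $\pi$ on $e$ is at most that of $\pi'$ on $G_e$. Now sum over $e$. ∎

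### 3.3 Pooling

We next convert a claim price into domination. Fix a large integer $n$, and let

$$\delta=\frac1{6n^2},\qquad B=108n^6 .$$

Given a network $T'$ and a target $p\in(0,\frac12]$, choose a rational $p_y$ and an integer $M$ such that

$$(1-\delta)p\le P:=1-(1-p_y)^B\le p,\qquad (1-4\delta)B\le M\mu(T')\le(1-\delta)B. \tag{2}$$

If $\hat\mu$ estimates $\mu(T')$ within a factor $1\pm\delta$, then $M=\lfloor(1-2\delta)B/\hat\mu\rfloor$ works. Note that

$$Bp_y\le-\ln(1-P)\le2P\le1. \tag{3}$$

The *pool* of $T'$ with a network $Y$ consists of $M$ parallel copies of $T'\cdot Y$.

**Lemma 2 (Pooling).** *Let $G$ be the pool of $T'$ with $Y$.*

*(a) If $(1-\zeta)p_y\le\mu(Y)\le p_y$, then $(1-\zeta-n^{-2})p\le\mu(G)\le p$.*

*(b) Suppose that $T'$ arises from $T$ as in Lemma 1, that $(T,\tau)$ has claim price at least $\rho$, and that $Y$ is dominated by $(\tau,p_y)$ with defect $\beta_Y$. Then $G$ is dominated by $(\rho B/4,\,p)$ with defect $M(\beta_Y+\sum_e\beta_e)+e^{-n^2}$.*

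The idea is that almost exactly $B$ copies of $T'$ are connected. Learning which ones therefore says little about $G$. What matters is the state of $Y$ in those copies, and reaching each of them costs $\rho$.

*Proof.* (a) Write $a=\mu(T')$, so that $\mu(G)=1-(1-a\mu(Y))^M$. Since $1-ax\ge(1-x)^a$ and $aM\le B$, we have $\mu(G)\le P\le p$.

For the lower bound, $Bp_y\ge-(1-p_y)\ln(1-P)$, and $p_y\le\delta$ by (3). Concavity of $1-e^{-x}$ gives

$$\mu(G)\ge1-e^{-Ma\mu(Y)}\ge(1-4\delta)(1-\zeta)(1-\delta)P\ge(1-\zeta-6\delta)p .$$

(b) It suffices to prove domination by $(\rho B/4,P)$.

*The seed.* For each copy $j$, draw coupled states of $T_j$ and $T'_j$ as in Lemma 1, and a seed $\omega_j$ for $Y_j$. Let $I$ be the set of copies in which both $T_j$ and $T_j'$ are connected. Then draw bits $X_j^0,X_j^1$ as follows.

- If $j\notin I$ or $|I|>B$, let $X_j^0=X_j^1$ be a fresh $\mathrm{Bernoulli}(p_y)$ bit.
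- If $|I|\le B$, pad $I$ with dummy indices to size $B$. On these indices, let $X^0$ be zero. Let $X^1$ consist of independent $\mathrm{Bernoulli}(p_y)$ bits conditioned on not all being zero.

For $b\in\{0,1\}$, the assignment $x^b$ uses the drawn states on each $T_j'$. On $Y_j$ it uses the assignment given by $\omega_j$ and the bit $X_j^b$.

*(D1).* If $X\sim\mathrm{Bernoulli}(P)$, the bits $X_j^X$ are independent $\mathrm{Bernoulli}(p_y)$ bits, even given the states of all $T_j,T_j'$ and the seeds $\omega_j$. So the copies are independent and have the correct law.

*(D2).* If $x^0$ is connected, then one of three events occurs:

- $|I|>B$;
- some $T_j'$ is connected while $T_j$ is not;
- some $Y_j$ is connected under the assignment for bit $0$.

By (2) and the Chernoff bound, the first has probability at most $e^{-\delta^2B/3}=e^{-n^2}$. The other two contribute at most $M(\sum_e\beta_e+\beta_Y)$.

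*(D3).* Say that a policy *opens* $Y_j$ if it inspects an edge that is pivotal for $\omega_j$. Let $O$ count the opened $Y_j$ with $j\in I$.

Apply Lemma 1 to copy $j$. It gives a policy for $T_j$ in series with a $(\tau,p_y)$-edge, which inspects that edge exactly when $Y_j$ is opened. Stop the policy there and regard the inspection as a claim. Summing Definition 2 over $j$ gives $\rho\,\mathbb E[O]\le\mathbb E[\text{cost}]$.

To inspect a pivotal edge of $G$, the run on $x^0$ must open some $Y_j$ with $j\in I$ and $X_j^1=1$, and we must have $|I|\le B$. Given $I$, that run is independent of the bits $(X_j^1)_{j\in I}$, each of which equals $1$ with probability $p_y/P$. Since $\Pr[X=0]\ge\frac12$, inequality (3) gives

$$\Pr[\text{pivotal inspection}]\le\frac{p_y}{P}\,\mathbb E[O\mid X=0]\le\frac4B\,\mathbb E[O]\le\frac{4}{\rho B}\,\mathbb E[\text{cost}].\qquad∎$$

## 4 A network with a large constant gap

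Let $L=2^{23}$. We use the following consequence of the PCP theorem (Arora and Safra, 1998; Arora et al., 1998) and parallel repetition (Raz, 1998).

**Label Cover.** There is a constant $q$ for which the following problem is NP-hard. The input is a bipartite multigraph $(U,V,E)$ without isolated vertices, and a map $\varphi_e:[q]\to[q]$ for each *constraint* $e\in E$. A labeling $\psi:U\cup V\to[q]$ satisfies $e=(u,v)$ if $\varphi_e(\psi(u))=\psi(v)$. The task is to distinguish two cases:

- **YES:** some labeling satisfies every constraint.
- **NO:** every labeling satisfies at most an $L^{-3}$ fraction of the constraints.

From now on, $n\ge|E|$ is the size of this instance, and $n$ is sufficiently large. Call a substitution *faithful* if it replaces each $(c,p)$-edge by a network whose connection probability lies in $[(1-\frac1n)p,\,p]$.

**Theorem 3 (Starting gap).** *There is a constant $F$ with the following property. In polynomial time we can construct a network $H$, a toll $\tau$, and a number $\mu_0$ with $\tau F\mu_0\le1$. All these numbers, and all edge costs and probabilities, lie between $n^{-O(1)}$ and $n^{O(1)}$. All edge probabilities are at most $\frac12$. Moreover:*

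*(a) Every faithful substitution $H'$ of $H$ has $\mu_0/4\le\mu(H')\le F\mu_0$.*

*(b) In the YES case, suppose $H'$ is faithful and replaces each $(c,p)$-edge by a $c$-thorough network. Then some policy for $H'$ has expected cost at most $10$ and success probability at least $\mu_0/64$.*

*(c) In the NO case, $(H,\tau)$ has claim price at least $L/(18\mu_0)$.*

### 4.1 Construction

Define the constants

$$g=2q^3L^{2q+1},\quad m=gL,\quad k=3q,\quad d=qm+q^2m,\quad F=2m^{2q},$$

and the polynomially bounded quantities

$$\Delta=L|E|m^{4q},\quad \Gamma=\Delta^2,\quad \varepsilon=\Delta^{-5},\quad W=|E|g^{2q}\varepsilon^q,$$
$$C=\frac1{W\Delta^3},\quad \sigma=\Gamma^{-2k(d+1)},\quad \mu_0=\varepsilon W\sigma .$$

We give costs in convenient units. **At the end, every cost and the toll are divided by $\varepsilon$.**

**Primary edges.** There are three kinds. Here $a\in[q]$ and $i,j\in[m]$.

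| Edge | Cost | Probability |
|---|---|---|
| the *gate* | $\varepsilon$ | $\varepsilon$ |
| *label edge* $(w,a,i)$, for $w\in U\cup V$ | $\deg(w)/(\lvert E\rvert m)$ | $1/L$ |
| *link* $(e,a,i,j)$, for $e\in E$ | $1/(\lvert E\rvert g^2)$ | $\varepsilon$ |

**Code edges.** Identify the *levels* $1,\dots,d$ with the pairs $(a,i)\in[q]\times[m]$ and the triples $(a,b,j)\in[q]^2\times[m]$. Label edges and links *mark* levels as follows.

- For $u\in U$, the edge $(u,a,i)$ marks $(a,i)$.
- For $v\in V$, the edge $(v,b,j)$ marks $(a,b,j)$ for every $a$.
- The link $(e,a,i,j)$ marks $(a,i')$ for all $i'\ne i$, and $(a,\varphi_e(a),j')$ for all $j'\ne j$.

Let $\alpha_x(\nu)$ indicate that $x$ marks level $\nu$, with $\alpha_x(0)=\alpha_x(d+1)=0$. The *strand* of $x$ is $x$ in series with one *code edge* for each level $\nu=0,\dots,d$. That code edge has

$$\text{cost } C_\nu=C\,\Gamma^{2k\nu},\qquad \text{probability }\Gamma^{-2-\alpha_x(\nu)+\alpha_x(\nu+1)}.$$

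The toll is $\tau=C_d$.

**The network.** The *bundle* of a vertex $w$ is a series composition over $a\in[q]$. Its $a$-th stage is the parallel composition of the strands $(w,a,i)$ over all $i$. The bundle of a constraint $e$ is defined in the same way from the strands $(e,a,i,j)$, over all $i$ and $j$.

The gate joins $s$ to a new vertex $s'$. The bundle of $u\in U$ joins $s'$ to $u$. The bundle of $e=(u,v)$ joins $u$ to $v$. The bundle of $v\in V$ joins $v$ to $t$.

### 4.2 Why the construction works

A *direct path* passes through the gate and the bundles of $u$, $e$ and $v$, for some constraint $e=(u,v)$. It has $k$ strands and $\Lambda=1+k(d+2)$ edges. There are $|E|m^{4q}=\Delta/L$ direct paths. Every other $s$–$t$ path uses at least three constraint bundles and two vertex bundles.

Suppose a direct path uses the label edges $(u,a,i_a)$ and $(v,b,j_b)$ for $a,b\in[q]$. It is *consistent* if its links are $(e,a,i_a,j_{\varphi_e(a)})$ for $a\in[q]$.

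Let $\mathrm{load}(\nu)$ count the strands of the path that mark level $\nu$. By the marking rules, a direct path is consistent exactly when all its loads are at most $1$. The code probabilities telescope, so

$$\Pr[\text{all its code edges of level at least }\nu\text{ are present}]=\sigma\,\Gamma^{2k\nu-\mathrm{load}(\nu)}. \tag{4}$$

*Proof sketch of Theorem 3.* By (4), an overloaded level makes an inconsistent path too expensive to pursue. So the DM must look for consistent paths.

Links are so rarely present that the main expense is finding the first one. Inspecting a link is efficient only if both of its label edges are known to be present. A consistent path has one link for each $a$, so one matching pair of labels per constraint is enough to detect all consistent paths. The gate adds a fixed charge, which prevents the DM from profiting on a small part of the instance. An efficient policy therefore yields a good labeling.

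Appendix A gives the complete proof. ∎

## 5 Amplifying the gap

**Theorem 4 (Local gaps multiply).** *For every integer $0\le\ell\le n$ and all rationals $c>0$ and $p\in(0,\frac12]$, there is a network $G=G_\ell(c,p)$, with edge probabilities at most $\frac12$, such that:*

- **(I1)** $(1-\ell/n^2)p\le\mu(G)\le p$.
- **(I2)** *In the YES case, $G$ is $c$-thorough.*
- **(I3)** *In the NO case, $G$ is dominated by $(2^\ell c,p)$ with defect $(|G|-1)e^{-n^2}$.*
- **(I4)** *Both $|G|$ and $c(G)/c$ are at most $n^{O(\ell\log n)}$.*

*A randomized algorithm constructs $G$ with probability at least $0.99$. Its running time is polynomial in $n^{\ell\log n}$ and the encoding lengths of $c$ and $p$.*

*Proof.* Let $G_0(c,p)$ be a $(c,p)$-edge. Suppose the networks $G_\ell$ have been constructed for some $\ell<n$, and put $\lambda=2^\ell$. With $H$, $\tau$ and $\mu_0$ from Theorem 3, define

$$D=\frac B{\mu_0},\qquad K=4(c(H)+\tau)(|H|+1),\qquad r=\lceil128F\ln(16K^2)\rceil,$$
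$$p'=\frac1{2r^3KL},\qquad c'=\frac{LD}{72}.$$

Then $K=n^{O(1)}$ and $r=O(\log n)$. We build $G_{\ell+1}(c,p)$ in four steps.

1. Obtain $H'$ from $H$ by substituting $G_\ell(c_e,p_e)$ for each $(c_e,p_e)$-edge. This is faithful by (I1).
2. Let $Q$ be the pool of $H'$ with $G_\ell(\tau,p_y)$, for target $p'$. Let $M_1$ be its number of copies.
3. Let $S$ be the series composition of $r$ copies of $Q$.
4. Pool $S$ with $G_\ell(c',p_y)$, for target $p$, using $M_2$ copies. Multiply all costs by $c/(6147M_2D)$.

In each pool, $p_y$ is chosen by (2) for that pool's target.

**Probabilities.** Lemma 2(a), applied to step 4, gives (I1). Applied to step 2, it gives $(1-\frac1n)p'\le\mu(Q)\le p'$. Since $r=O(\log n)$,

$$\tfrac12(p')^r\le\mu(S)\le(p')^r. \tag{5}$$

**The NO case.** Multiplying all costs and the toll by $\lambda$ multiplies a claim price by $\lambda$. By Theorem 3(c) and Lemma 2(b), $Q$ is therefore dominated by

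$$\Big(\frac{\lambda L}{18\mu_0}\cdot\frac B4,\ p'\Big)=(\lambda c',p').$$

Now consider a path of $r$ edges of type $(\lambda c',p')$, with toll $\lambda c'$. Every action costs $\lambda c'$. Whether a policy acts at all is independent of the edge states. So the claim price is at least $\lambda c'/(p')^r$.

Apply Lemma 2(b) again, and use $B\ge M_2\mu(S)$ and (5). Before rescaling, the pool in step 4 is dominated with cost

$$\frac{\lambda c'B}{4(p')^r}\ge\frac{\lambda c'M_2}{8}=\frac{\lambda LDM_2}{576}.$$

After rescaling, this cost is $\lambda cL/(576\cdot6147)\ge2\lambda c$.

Each pool adds $e^{-n^2}$ to the sum of the defects of its parts, and it has at least two parts. This preserves the defect bound in (I3).

**The YES case.** We first give two policies for $Q$.

*A cheap policy.* Let $\theta=\mu_0/(128\mu(H'))$. By Theorem 3(a), $1/(128F)\le\theta\le1$.

On each copy of $H'$, run the policy of Theorem 3(b). If it succeeds, probe the adjoining network at leak $\frac12$. This has recall at least $\theta$ on each copy, and hence on $Q$ by (1).

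The expected cost per copy is at most $10+2\tau\mu(H')\le12$. Since $M_1\le B/\mu(H')=128\theta D$, the total is at most $1536\,\theta D$.

*A careful policy.* In each copy, probe all $|H|+1$ substituted networks at leak $\eta/(|H|+1)$. A union bound along a connecting path, followed by (1), gives recall at least $1-\eta$. Since $M_1\le4D$, this shows that $Q$ is $KD$-thorough.

Next we show that $S$ is $3073D$-thorough. Given $\eta$, the policy has two stages.

*The signal stage* has two forms.

- If $\eta\ge1/(8K^2)$, run the cheap policy on $\lceil\ln(2/\eta)/\theta\rceil\le r$ copies of $Q$. The expected cost is at most $1536D(\ln(2/\eta)+1)\le3072D/\eta$.
- If $\eta<1/(8K^2)$, probe two copies of $Q$ at leak $\sqrt{\eta/2}$. The expected cost is at most $KD\sqrt{8/\eta}\le D/\eta$.

In both forms, given that $S$ is connected, all these runs fail with probability at most $\eta/2$.

*The completion stage* probes a copy of $Q$ at leak $\eta/(2r)$ whenever some other copy succeeded in the signal stage. That event is independent of the probed copy and has probability at most $rp'$. So this stage has expected cost at most

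$$r\cdot rp'\cdot\frac{2rKD}{\eta}\le\frac D\eta .$$

Given that $S$ is connected, the probability that any of the $r$ possible completion probes would fail is at most $\eta/2$. The two stages thus have recall at least $1-\eta$, as required.

Finally, in each copy in step 4, probe $S$ at leak $\eta/2$. If this succeeds, probe the adjoining network at leak $\eta/2$. The expected cost per copy is at most

$$\frac{6146D+2p'c'}{\eta}\le\frac{6147D}{\eta}.$$

By (1) and the rescaling, (I2) follows.

**Size and running time.** We have $M_1=n^{O(1)}$, and $M_2=n^{O(\log n)}$ by (5). Each round multiplies the size and the relative total cost by at most $n^{O(\log n)}$, which proves (I4). Each $p_y$ can be chosen with $O(\log n+\log(1/p))$ bits, where $p$ is its pool's target, and it satisfies $p_y=\Omega(p/B)$.

Choosing $M_1$ and $M_2$ requires estimates of $\mu(H')$ and $\mu(S)$. These two networks do not depend on $(c,p)$, so each round needs only two estimates. Both probabilities are at least $n^{-O(\log n)}$. Hence $n^{O(\log n)}$ samples give all the estimates within a factor $1\pm\delta$, with probability at least $0.99$. ∎

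## 6 Hardness of approximation

**Theorem 5 (Gap reduction).** *Given a Label Cover instance of size $n$ and an integer $1\le h\le n$, a randomized algorithm runs in time $n^{O(h\log n)}$ and outputs instances of connectivity testing and Pandora's shortest path. With probability at least $0.99$:*

- *in the YES case, both optimal costs are at most $25\cdot2^h$;*
- *in the NO case, both optimal costs are at least $4^h/2$.*

*Each price takes at most two values, and the bounds hold under both obligatory and nonobligatory inspection.*

*Proof.* Let $Z$ be $G_h(1,2^{-h})$ in series with a $(2^h,\frac12)$-edge $y$. The connectivity instance consists of

$$M=\lceil128\cdot4^h(c(Z)+4^h)\rceil$$

parallel copies of $Z$.

For the shortest path instance, give present edges price $0$ and absent edges price $2\cdot4^h$. Add an outside option: an edge from $s$ to $t$ with no inspection cost and known price $4^h$.

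**The YES case.** On one copy of $Z$, probe $G_h$ at leak $\frac12$, and inspect $y$ if the probe succeeds. This has expected cost at most $3$ and success probability at least $2^{-h}/8$. Trying the copies in turn until one succeeds costs at most $24\cdot2^h$ in expectation.

All copies fail with probability at most

$$e^{-M2^{-h}/8}\le128\cdot4^h/M^2. \tag{6}$$

In that event, inspect every edge or take the outside option, according to the problem. By the choice of $M$, either adds at most $1$ to the expected cost.

**The NO case.** Let $\beta$ be the defect in (I3). By (I4), $M\beta\le n^{O(n\log n)}e^{-n^2}\le\frac14$.

Apply Lemma 1 to one copy of $Z$. It gives a policy for two edges in series, of types $(2^h,2^{-h})$ and $(2^h,\frac12)$. Except on an event of probability $\beta$, success in the copy requires that both edges are present and that the simulating policy inspects something. Whether it inspects something is independent of the two states, and any inspection costs $2^h$. Summing over the copies, every policy satisfies

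$$\Pr[\text{success}]\le\frac{\mathbb E[\text{inspection cost}]}{2\cdot4^h}+\frac14. \tag{7}$$

By (I1), the bound in (6) also bounds the probability that the network is disconnected. So a connectivity-testing policy succeeds with probability at least $\frac34$. By (7), it costs at least $4^h$.

For shortest paths, stop the policy when it is first about to select an edge not known to have price $0$. Let $z$ be the probability that it has found a path of price $0$ by then. If it has not, it must select such an edge. The conditional expected price of that edge is at least $4^h$, because all edge probabilities are at most $\frac12$. By (7), the total expected cost is at least

$$2\cdot4^h\big(z-\tfrac14\big)+4^h(1-z)\ge4^h/2 .\qquad∎$$

**Corollary 6 (Almost polynomial hardness).** *The following hold for Pandora's shortest path, under either inspection rule, and for connectivity testing, on graphs with $N$ edges.*

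*(a) For every $\gamma>0$, no polynomial-time algorithm has ratio $2^{\log^{1-\gamma}N}$, unless $\mathrm{NP}\subseteq\mathrm{BPTIME}(2^{\operatorname{polylog}n})$.*

*(b) No polynomial-time algorithm has ratio $N^{o(1/(\log\log N)^2)}$, unless $\mathrm{NP}\subseteq\bigcap_{\gamma>0}\mathrm{BPTIME}(2^{n^\gamma})$.*

*Proof.* Theorem 5 gives a gap of $2^h/50$ with $\log N=O(h\log^2n)$. For (a), take $h=\lceil\log^An\rceil$ with $A>2/\gamma$. For (b), take $h=\lceil n^\gamma\rceil$ with $\gamma$ arbitrarily small.

If the algorithm computes a policy, estimate that policy's expected cost by simulation. Every run costs at most $n^{O(h\log n)}$, so $n^{O(h\log n)}$ runs suffice to distinguish the two cases. ∎

The same results hold for directed acyclic graphs. Orient every edge from the $s$ side to the $t$ side. This only removes the non-direct paths of $H$, and all the bounds remain valid.

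## 7 Conclusion and Discussion

A comparison that inflates only one item's costs composes across a whole instance. We have used this property to multiply hardness gaps, which rules out polylogarithmic guarantees for Pandora's shortest path under standard assumptions.

**The remaining gap.** A linear ratio is easy on undirected graphs. Kruskal's algorithm, stopped once the terminals are joined, selects fewer edges than there are vertices. None of them is heavier than the shortest path. Singla's theorem for greedy algorithms turns this into a policy with a linear ratio. We do not prove hardness within $N^{\Omega(1)}$, and our reduction is randomized.

**Restricted graphs.** Our graphs are not series-parallel. The Label Cover graph is built into the topology of $H$, and this is what keeps $F$ constant. The repair step in Theorem 4 uses a number of series copies proportional to $F$, and the network size is exponential in that number. The proof therefore does not give comparable hardness for series-parallel graphs.

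## References

- S. R. Allen, L. Hellerstein, D. Kletenik and T. Ünlüyurt (2013). Evaluation of DNF formulas. arXiv:1310.3673.
- S. Arora, C. Lund, R. Motwani, M. Sudan and M. Szegedy (1998). Proof verification and the hardness of approximation problems. *JACM* 45(3).
- S. Arora and S. Safra (1998). Probabilistic checking of proofs: a new characterization of NP. *JACM* 45(1).
- S. Chawla, D. Christou, A. Harlev and Z. Scully (2024). Combinatorial selection with costly information. arXiv:2412.03860.
- L. Fu, X. Fu, Z. Xu, Q. Peng, X. Wang and S. Lu (2017). Determining source–destination connectivity in uncertain networks: modeling and solutions. *IEEE/ACM Transactions on Networking*.
- R. Greiner, R. Hayward, M. Jankowska and M. Molloy (2006). Finding optimal satisficing strategies for and-or trees. *Artificial Intelligence* 170(1).
- A. Gupta, H. Jiang, Z. Scully and S. Singla (2019). The Markovian price of information. *IPCO*.
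- L. Hellerstein, D. Kletenik, N. Liu and R. T. Witter (2022). Adaptivity gaps for the stochastic Boolean function evaluation problem. arXiv:2208.03810.
- L. Hellerstein, B. M. Plank and K. Schewior (2026). Approximating matroid basis testing for partition matroids using budget-in-expectation. arXiv:2601.06723.
- H. Kaplan, E. Kushilevitz and Y. Mansour (2005). Learning with attribute costs. *STOC*.
- D. Karger, R. Motwani and G. D. S. Ramkumar (1997). On approximating the longest path in a graph. *Algorithmica* 18.
- G. Kortsarz (2001). On the hardness of approximating spanners. *Algorithmica* 30.
- E. F. Moore and C. E. Shannon (1956). Reliable circuits using less reliable relays. *Journal of the Franklin Institute* 262.
- R. Raz (1998). A parallel repetition theorem. *SIAM Journal on Computing* 27(3).
- Z. Scully and L. Doval (2024). Local hedging approximately solves Pandora's box problems with nonobligatory inspection. arXiv preprint.
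- S. Singla (2018). The price of information in combinatorial optimization. *SODA*.
- T. Ünlüyurt (2025). Sequential testing problem: a follow-up review. arXiv:2511.15742.
- M. L. Weitzman (1979). Optimal search for the best alternative. *Econometrica* 47(3).

## A Deferred proofs

We work in the units of Section 4.1, before division by $\varepsilon$. The parameter choices give the following bounds.

- There are $|E|qm^2\le\Delta/L$ links.
- The primary edges cost at most $1+2q+qL^2\le\Delta$ in total.
- Every primary edge other than the gate costs at least $1/(|E|m^2)\ge L\varepsilon$.
- We have $4\Lambda^2\le\Delta$ and $F\le\Delta$. Also $W\le\Delta^{-4}$, so $C\ge\Delta$.

After division by $\varepsilon$, the product $\tau F\mu_0$ equals $FWC\,\Gamma^{-2k}\le F/\Delta^3\le1$. The size and magnitude claims of Theorem 3 hold because $q$, $m$, $k$ and $d$ are constants.

A *term* is the set of primary edges of a consistent path. There are $m^{2q}$ terms for each constraint, and the expected number of fully present terms is $\varepsilon W$. A policy *collects* a term if it inspects all the term's edges and finds them present.

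### A.1 Collecting terms

**Lemma 7.** *In the NO case, every policy that inspects only primary edges satisfies*

$$\mathbb E[\text{number of collected terms}]\le\frac{16W}{L}\,\mathbb E[\text{cost}].$$

*Proof.* Both sides are linear in the policy, so assume it is deterministic and inspects something. If its first inspection is not the gate, it pays at least $L\varepsilon$. It collects at most $\varepsilon W$ terms in expectation, so the bound holds.

Suppose it starts with the gate. Given that the gate is present, let $J$ be its expected further cost and $A$ its expected number of collected terms. Its total expected cost is at least $\varepsilon(1+J)$, and it collects $\varepsilon A$ terms in expectation. So it suffices to show $A\le16W(1+J)/L$.

*Step 1: the null run.* The *null run* is the execution in which the gate is present and every link is reported absent. It depends only on the label edges. Let $J_0$ be its expected cost after the gate. All links are in fact absent with probability at least $\frac12$, so $J_0\le2J$.

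Call a term *live* if its label edges are present. Call it *hit* if the null run inspects one of its links.

A collected term is live, and its $q$ links are present. If no other link is present, the real run follows the null run until it inspects one of those $q$ links, so the term is hit. Some other link is present with probability at most $\varepsilon\Delta/L\le1/L$. Therefore

$$A\le\varepsilon^q\,\mathbb E[\text{number of live hit terms}]+W/L. \tag{8}$$

*Step 2: counting on one constraint.* Call the link $(e,a,i,j)$, with $e=(u,v)$, *live* if $(u,a,i)$ and $(v,\varphi_e(a),j)$ are present. Only live links belong to live terms. Let $h_e$ count the live links of $e$ that the null run inspects.

For each of the $2q$ labels at the endpoints of $e$, the number of present label edges is binomial with mean $g$. By Chebyshev's inequality, some such number exceeds $(1+1/q)g$ with probability at most $2q^3/g$. This event contributes at most $m^{2q}\cdot2q^3/g=g^{2q}/L$ terms in expectation.

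Outside this event, $e$ has at most $8g^{2q}$ live terms, and each live link lies in at most $8g^{2q-2}$ of them. Hence (8) gives

$$A\le\frac{2W}L+8W\,\mathbb E\Big[\frac1{|E|}\sum_e\min\{1,h_e/g^2\}\Big]. \tag{9}$$

*Step 3: rounding to a labeling.* Let $g\,\xi(w,a)$ count the edges $(w,a,i)$ that the null run finds present, and put $\xi(w)=\sum_a\xi(w,a)$. Each inspected label edge is present with probability $1/L$, so

$$\mathbb E\sum_w\frac{\deg(w)}{|E|}\,\xi(w)=\mathbb E[\text{label cost of the null run}]. \tag{10}$$

Call a link inspection *blind* if one of its two label edges has not yet been inspected. Let $b_e$ count the blind inspections of live links of $e$. Then

$$h_e/g^2\le b_e/g^2+\sum_a\xi(u,a)\,\xi(v,\varphi_e(a)).$$

We bound three contributions to the expectation in (9).

- A blindly inspected link is live with conditional probability at most $1/L$. Each link costs $1/(|E|g^2)$. So the terms $b_e/g^2$ contribute at most $1/L$ times the expected link cost of the null run.
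- Call $w$ *heavy* if $\xi(w)>L$. By (10), the constraints with a heavy endpoint contribute at most $1/L$ times the expected label cost of the null run.
- Independently give each non-heavy $w$ the label $a$ with probability $\xi(w,a)/L$, assigning any remaining probability arbitrarily. A constraint with no heavy endpoint is then satisfied with probability at least $L^{-2}\sum_a\xi(u,a)\xi(v,\varphi_e(a))$. No labeling satisfies more than an $L^{-3}$ fraction of the constraints. So these sums contribute at most $1/L$.

The expectation in (9) is thus at most $(1+J_0)/L$. We conclude that $A\le W(10+16J)/L$, which suffices. ∎

### A.2 Proof of Theorem 3

We begin with a second-moment bound. Suppose each edge of $H$ is *good* independently, with probability at most its probability of being present. Let $X$ count the consistent paths whose edges are all good.

Given that one such path is good, each of the fewer than $\Delta$ others needs a further strand. That strand is good with probability at most $1/\Gamma$. So $\mathbb E[X(X-1)]\le\mathbb E[X]$, and the Bonferroni inequality gives

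$$\Pr[X\ge1]\ge\mathbb E[X]/2. \tag{11}$$

With the original edge probabilities, $\mathbb E[X]=\mu_0$.

**Part (a).** For large $n$, we have $(1-1/n)^\Lambda\ge\frac34$. So (11) gives $\mu(H')\ge\mu_0/4$.

For the upper bound, $\mu(H')\le\mu(H)$. The expected number of present direct paths is $m^{2q}\mu_0$. Any other path needs the gate and three connected constraint bundles. This has probability at most

$$\varepsilon\big(|E|m^{2q}\varepsilon^q\sigma^{1/3}\big)^3\le\mu_0 .$$

Hence $\mu(H')\le F\mu_0$.

**Part (b).** Let $\psi$ satisfy every constraint. Call the following edges *chosen*:

- the gate;
- the label edges $(w,\psi(w),i)$;
- the links $(e,\psi(u),i,j)$, where $e=(u,v)$.

Each consistent path has exactly four chosen edges. The policy probes the networks replacing chosen edges at leak $\frac12$, and all others at leak $1/(4\Lambda)$. It probes each network at most once.

1. Probe the gate, and stop if this fails.
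2. Probe all chosen label edges.
3. Probe each chosen link whose two label edges succeeded.
4. If any of these links succeeded, probe all primary edges that are not chosen.
5. For each term whose edges all succeeded, probe the code edges of its path level by level. Abandon the path after any level with a failure.

Call an edge good if its designated probe would succeed. Since $\varphi_e(\psi(u))=\psi(v)$, the policy succeeds whenever some consistent path is entirely good. The expected number of such paths is at least

$$2^{-4}\Big(1-\frac1{4\Lambda}\Big)^\Lambda\Big(1-\frac1n\Big)^\Lambda\mu_0\ge\frac{\mu_0}{32}.$$

By (11), the success probability is at least $\mu_0/64$.

The decision to probe an edge depends only on other edges. Steps 1, 2 and 3 therefore cost at most $2\varepsilon$, $4\varepsilon$ and $2\varepsilon$ in expectation. Step 4 occurs with probability at most $\varepsilon\cdot\varepsilon|E|g^2$. Its probes cost at most $4\Lambda\Delta$ in expectation, so it contributes at most $\varepsilon$.

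Step 5 treats at most $\varepsilon W$ paths in expectation. By (4), a consistent path reaches level $\nu$ with probability at most $\Gamma^{1-2k\nu}$. So step 5 costs at most

$$\varepsilon W\cdot k(d+1)\cdot4\Lambda\cdot C\Gamma\le\varepsilon WC\Delta^3=\varepsilon .$$

The total is at most $10\varepsilon$, which becomes $10$ after rescaling.

**Part (c).** Fix a claiming policy with expected cost $\kappa$. Inspecting a code edge of level $\nu$ is an *action of level $\nu$*. Claiming is an action of level $d$.

Let $\mathcal A_\nu$ be the event that the policy takes an action of level at least $\nu$. Then $\Pr[\mathcal A_\nu]\le\kappa/C_\nu$. The event $\mathcal A_\nu$ is determined by the policy's randomness and the edges other than code edges of level at least $\nu$. A claim implies every $\mathcal A_\nu$.

We bound the probability of a claim together with each kind of present path.

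*Consistent paths.* Define a policy on the primary edges as follows. It follows the given policy until $\mathcal A_0$ occurs, and then inspects all remaining primary edges. Its expected cost is at most $\kappa$, because the primary edges cost at most $\Delta\le C_0$ in total. On $\mathcal A_0$, it collects every present term.

The code edges of a consistent path are all present with probability $\sigma$, independently of $\mathcal A_0$ and the primary edges. By Lemma 7, consistent paths contribute at most $16\sigma W\kappa/L$.

*Inconsistent direct paths.* Such a path has a level $\nu$ with load at least $2$. By (4), it contributes at most

$$\frac\kappa{C_\nu}\,\sigma\,\Gamma^{2k\nu-2}=\frac{\sigma\kappa}{C\Gamma^2}=\frac{\sigma W\kappa}\Delta .$$

There are at most $\Delta/L$ such paths, so together they contribute at most $\sigma W\kappa/L$.

*Other paths.* These cross at least five of the at most $3|E|$ bundles. The code edges of a given bundle permit a crossing with probability at most $m^{2q}\sigma^{1/3}$. Using $3|E|m^{2q}\le\Delta$ and $\sigma^{2/3}\le\Delta^{-16}$, these paths contribute at most

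$$\frac\kappa C\,\big(3|E|m^{2q}\big)^5\sigma^{5/3}\le\sigma W\kappa\,\Delta^{-8}\le\frac{\sigma W\kappa}L .$$

Adding the three bounds, the policy claims a connected network with probability at most

$$\frac{18\sigma W\kappa}{L}=\frac{18\mu_0}{L}\cdot\frac\kappa\varepsilon .$$

After costs are divided by $\varepsilon$, this is the stated claim price. ∎
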